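# Homogeneous projective bundles over abelian varieties in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the translation-invariant projective bundles over an abelian variety, in all ranks and over any field. This frees Brion's structure theory from the assumptions that the field is algebraically closed and that its characteristic does not divide the rank. Over an algebraically closed field, the irreducible bundles correspond to finite subgroup schemes of the dual abelian variety with a non-degenerate alternating pairing, subject in characteristic 2 to a further condition which we determine. They exist in every rank, and we decide when they are finite in number. We also describe the Brauer group by pairings, including its 2-primary part in characteristic 2.

## 1. Introduction

A projective bundle over an abelian variety $X$ is homogeneous if every translation of $X$ lifts to it. For the projectivization of a vector bundle, this is Mukai's condition of semi-homogeneity [Muk78]. Over an algebraically closed field of characteristic $p\ge 0$, Brion reduced the study of homogeneous $\mathbb P^{n-1}$-bundles to that of commutative subgroup schemes of $\mathrm{PGL}_n$ [Br13, Thm. 2.1]. When $p\nmid n$, he deduced their structure. The irreducible bundles correspond to finite subgroups of the dual variety $\widehat X$ with a non-degenerate alternating pairing. Every indecomposable bundle is the product of an irreducible one and the projectivization of a unipotent vector bundle. He asked for an extension to the case $p\mid n$.

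We give this extension in Section 2. Over any algebraically closed field, *the homogeneous $\mathbb P^{n-1}$-bundles are classified by the triples $(H,e,\mathcal F)$, where $H\subset\widehat X$ is a subgroup scheme of order $d^2$, $e$ is a non-degenerate strict alternating pairing on $H$, and $\mathcal F$ is a sheaf of length $n/d$ on $\widehat X/H$, taken up to translation* (Theorem 2.7). Here *strict* means that $e(x,y)=c(x,y)/c(y,x)$ for some invertible function $c$. This is automatic if $p\neq2$. If $p=2$, the alternating pairings modulo the strict ones form the group $\mathrm{Hom}(H,\alpha_2)$ (Theorem 2.6). We in fact obtain a classification over an arbitrary field, where $\mathcal F$ becomes a module over an Azumaya algebra on a torsor under $\widehat X/H$ (Theorem 2.5).

Section 3 treats irreducible bundles and Brauer classes. We compute the group of invariants occurring in the classification over any field (Theorem 3.2). Over an algebraically closed field, this identifies $H^2(X,\mu_m)$ with the group of strict pairings on $X_m$ for all $m$, and tells which homogeneous bundles come from vector bundles (Corollary 3.3). We then show that *irreducible homogeneous $\mathbb P^{n-1}$-bundles exist for every $n$, and are finite in number if and only if $p\nmid n$ or the $p$-rank of $X$ is at least $\dim X-1$* (Theorem 3.4).

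Section 4 contains examples. In particular, Brion's product decomposition fails whenever $p\mid d$. In Section 5 we find the self-dualities of irreducible bundles, also when $p=2$. We do not classify the reducible self-dual bundles in that characteristic.

Several later works are close to ours. Grieve [Gr18] interpreted Brion's classification through cubical structures. Li [Li25, Li26] and Lane [La26] developed a twisted form of Mukai's theory. In particular, Li shows that semi-homogeneous twisted bundles are filtered by simple ones, and computes the rank of the latter from a pairing in characteristic $0$. Lane [La24] showed that, over any field, moduli spaces of simple semi-homogeneous sheaves are torsors under abelian varieties and are twisted Fourier–Mukai partners of $X$; Proposition 2.4 is in the same spirit. The description of the Brauer group by pairings is due to Berkovich [Be72] away from $p$. For the $p$-primary part with $p\ne2$, see Skorobogatov's theorem in [Ya24], and [GSY25, Sec. 2]. The case $p=2$ appears to be new.

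**Notation and conventions.** We fix a field $k$ of characteristic $p\geq0$, an algebraic closure $\bar k$, and an abelian variety $X$ over $k$ of dimension $g\ge1$. We write $T_x$ for translations, $m_X$ for multiplication by $m$, and $X_m$ for its kernel. Subgroups are closed subgroup schemes, and points of group schemes have values in arbitrary $k$-schemes. Representations are finite-dimensional. Cohomology with coefficients in $\mu_m$ is flat cohomology.

A finite commutative group scheme $K$ has order $|K|$ and Cartier dual $K^\vee$. A *pairing* on $K$ is a bilinear morphism $e:K\times K\to\mathbb G_m$. It is *alternating* if $e(x,x)=1$, and then $K^\perp$ denotes its kernel. For a function $c$ on $K\times K$, we put $c^t(x,y)=c(y,x)$.

## 2. Structure of homogeneous projective bundles

### 2.1. Generalities

We pass freely between a $\mathbb P^{n-1}$-bundle $P\to X$ and its Azumaya algebra $\mathcal A$ of degree $n$, as in [Br13, Sec. 2.1]. The product $P_1P_2$ corresponds to the tensor product, the dual $P^*$ to the opposite algebra, and $\mathbb P(E)$ to $\mathcal End(E)$. The bundle $P$ is *indecomposable* if $H^0(X,\mathcal A)$ has no idempotents other than $0$ and $1$. A projective or vector bundle is *homogeneous* if, over $\bar k$, it is isomorphic to all its translates.

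Let $\mathcal P$ be the normalized Poincaré bundle on $X\times\widehat X$. For a sheaf $\mathcal F$ of finite length on $\widehat X$, put
$$\Phi(\mathcal F)=p_{1*}(\mathcal P\otimes p_2^*\mathcal F).$$
This is a vector bundle whose fiber at $0$ is $H^0(\mathcal F)$. The functor $\Phi$ is an equivalence onto the category of homogeneous vector bundles, and takes convolution to tensor product ([Muk81, Sec. 3]; see [Br20] for arbitrary fields). Over $\bar k$, the homogeneous vector bundles are the iterated extensions of algebraically trivial line bundles [Muk78, Thm. 4.17].

Define a commutative affine group scheme $\Pi$ by
$$\mathcal O(\Pi)=\varinjlim_Z\mathcal O(Z)^*,$$
where $Z$ runs over the finite subschemes of $\widehat X$. The coproduct is dual to the multiplication of functions, and the product comes from the addition of $\widehat X$. This is the affine fundamental group of [Br20]. By construction, $H^0$ identifies sheaves of finite length, under convolution, with representations of $\Pi$. We therefore view $\Phi$ as a functor on representations. We record three properties.

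(a) The character group of $\Pi$ is $\widehat X(k)$. Twisting by a character translates the corresponding sheaf.

(b) The finite quotients of $\Pi$ are the $J^\vee$, for $J\subset\widehat X$ a finite subgroup. If $X'\to X$ is the isogeny dual to $\widehat X\to\widehat X/J$, then its kernel is $J^\vee$, and $\Phi(V)=X'\times^{J^\vee}V$ for every representation $V$ of $J^\vee$ [Mum70, §15].

(c) Multiplication by $m\geq1$ on $\Pi$ is a closed immersion with cokernel $X_m$. This is dual to the fact that $m_{\widehat X}$ is finite and faithfully flat with kernel $\widehat X_m$.

The next statement recasts [Br13, Thm. 2.1] over any field.

**Proposition 2.1.** *The bundle $P$ is homogeneous if and only if $\mathcal A$ is homogeneous as a vector bundle. The assignment $B\mapsto\mathcal A=\Phi(B)$ is a bijection between isomorphism classes of central simple $k$-algebras with an action of $\Pi$ and of homogeneous projective bundles. Moreover, $H^0(X,\mathcal A)=B^\Pi$, and the group scheme $\mathrm{Aut}_X(P)$ is the centralizer of $\Pi$ in $\mathrm{Aut}(B)$.*

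*Proof.* If $P$ is homogeneous, so is the vector bundle $\mathcal A$. If the latter is homogeneous, then $\mathcal A=\Phi(B)$ for an algebra $B$ with an action of $\Pi$. This algebra is the fiber of $\mathcal A$ at $0$, so it is central simple.

Conversely, let $B$ be given. We show that the algebra $\Phi(B)$ is isomorphic to its translates over $\bar k$; it is then also Azumaya. We may assume $k=\bar k$. We have $T_x^*\Phi(\mathcal F)=\Phi(\mathcal F\otimes\mathcal P_x)$, compatibly with tensor products. Consider the fiber functors $H^0(\mathcal F)$ and $H^0(\mathcal F\otimes\mathcal P_x)$ on the Tannakian subcategory generated by $B$. Their isomorphisms form a torsor under an algebraic group [DM82, Thm. 3.2], so one exists over $k$. By naturality it commutes with multiplication by functions. It is therefore a tensor isomorphism of sheaves $\mathcal F\cong\mathcal F\otimes\mathcal P_x$, as required.

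The other assertions follow from the full faithfulness of $\Phi$, which persists after tensoring the Hom spaces with any $k$-algebra. ∎

We call $P$ *irreducible* if the only $\Pi$-stable right ideals of $B$ are $0$ and $B$. For $k=\bar k$, this is the definition of [Br13].

Put $\beta(P)=[B]\in\mathrm{Br}(k)$. Pulling back $\mathrm{GL}_1(B)\to\mathrm{Aut}(B)$ gives a central extension
$$1\to\mathbb G_m\to\widetilde\Pi\to\Pi\to1,$$
whose class we denote by $\theta(P)$. Both invariants are additive for products and change sign under duality. They both vanish exactly when $P=\mathbb P(E)$ with $E$ homogeneous.

Let $\Theta$ be the group of classes of central extensions of $\Pi$ by $\mathbb G_m$ that are pulled back from a finite quotient of $\Pi$.

**Lemma 2.2.** *The class $\theta(P)$ is pulled back from $X_{n^2}$. In particular, it lies in $\Theta$.*

*Proof.* Commutators in $\widetilde\Pi$ are scalars of reduced norm $1$, so they are killed by $n$. Thus the preimage of $n\Pi$ is central. For $x\in n\Pi$, the element $\tilde x^n\,\mathrm{Nrd}(\tilde x)^{-1}$ does not depend on the lift $\tilde x$. This defines a homomorphism $n\Pi\to\widetilde\Pi$ which lifts the isomorphism $n:n\Pi\to n^2\Pi$. Its image is a central lift of $n^2\Pi$. The quotient of $\widetilde\Pi$ by this image is the required extension of $X_{n^2}$. ∎

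### 2.2. Theta groups

Let $K$ be a finite commutative group scheme. A *theta group* over $K$ is a central extension $\widetilde K$ of $K$ by $\mathbb G_m$. Let $e$ be its commutator pairing, and put
$$J=K^\vee,\qquad H=(K/K^\perp)^\vee\subset J.$$

Let $C\subset\mathcal O(\widetilde K)$ be the space of functions of weight $1$ for $\mathbb G_m$. It is a subcoalgebra and an invertible $\mathcal O(K)$-module. The dual algebra $\Lambda=C^*$ has dimension $|K|$, and its modules are the representations of $\widetilde K$ of weight $1$. Evaluation embeds $\widetilde K$ in the group scheme of units of $\Lambda$.

Since $\mathcal O(K)$ is the group algebra of $J$, the group $J$ acts on $C$. The transposed action on $\Lambda$ is by algebra automorphisms, namely $\chi\cdot\tilde x=\chi(x)\tilde x$. Applying the same construction to the preimage of $K^\perp$ gives a central, $J$-stable subalgebra $R\subset\Lambda$.

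The non-degenerate case of the following lemma is Mumford's Stone–von Neumann theorem (see [MB85, Ch. V]).

**Lemma 2.3.** *The order of $H$ is a square $d^2$. The scheme $\mathrm{Spec}\,R$ is a torsor under $J/H$, and $\Lambda$ is an Azumaya $R$-algebra of degree $d$.*

*Proof.* We may assume $k=\bar k$. The non-empty scheme $\mathrm{Spec}\,R$ parametrizes the characters of weight $1$ of the preimage of $K^\perp$. Hence it is a torsor under $(K^\perp)^\vee=J/H$.

Suppose first that $K^\perp=0$. A subcoalgebra $C'\subset C$ is stable under left and right translations, and so under conjugation. Conjugation by $y\in K$ multiplies the elements of $C$ by the character $e(y,\cdot)$, and $y\mapsto e(y,\cdot)$ is an isomorphism $K\to J$. Thus $C'=IC$ for an ideal $I\subset\mathcal O(K)$. The subscheme defined by $I$ is stable under all translations, so it is empty or equal to $K$. Hence $C'$ is $C$ or $0$. So $\Lambda$ is simple, $\Lambda\cong\mathrm M_d(k)$, and $|K|=d^2$.

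In general, a maximal ideal $\mathfrak n\subset R$ corresponds to a character $\lambda$ as above. The quotient $\widetilde K/\ker\lambda$ is a non-degenerate theta group over $K/K^\perp$. Its algebra is $\Lambda/\mathfrak n\Lambda$, because these two quotients of $\Lambda$ have the same modules. So $\Lambda/\mathfrak n\Lambda\cong\mathrm M_d(k)$, with $d^2=|H|$. By Nakayama's lemma, $\Lambda$ is generated by $d^2$ elements over the Artin ring $R$. As $\dim\Lambda=d^2\dim R$, it is free over $R$, and hence Azumaya. ∎

In particular, commutative theta groups split over $\bar k$.

### 2.3. Classification over an arbitrary field

Fix $\theta\in\Theta$. Represent it by $\widetilde\Pi=\Pi\times_K\widetilde K$, where $K=J^\vee$ is a finite quotient of $\Pi$, and keep the above notation. Let $q:\widehat X\to\widehat X/J$ be the quotient map, and let
$$\mathcal B\subset q_*\mathcal O_{\widehat X}\otimes\Lambda$$
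be the sheaf of $J$-equivariant functions with values in $\Lambda$. By Lemma 2.3 and descent, $\mathcal B$ is an Azumaya algebra of degree $d$ on the spectrum of its center,
$$Y=\widehat X\times^J\mathrm{Spec}\,R.$$
The variety $Y$ is a torsor under $\widehat X/H$, and $\widehat X$ acts by translations on the pair $(Y,\mathcal B)$.

**Proposition 2.4.** *The functor $H^0$ is an equivalence from $\mathcal B$-modules of finite length to representations of $\widetilde\Pi$ of weight $1$. Translations by $\widehat X(k)$ correspond to twists by characters of $\Pi$.*

*Proof.* The coalgebra of functions of weight $1$ on $\widetilde\Pi$ is
$$\mathcal O(\Pi)\otimes_{\mathcal O(K)}C=\varinjlim_Z\ \mathcal O(q^{-1}Z)^*\otimes_{\mathcal O(K)}C,$$
where $Z$ runs over the finite subschemes of $\widehat X/J$. Here $\mathcal O(K)$ acts on $\mathcal O(q^{-1}Z)^*$ through the translation action of $J$. So the dual of the term indexed by $Z$ is the algebra of $J$-equivariant maps $q^{-1}Z\to\Lambda$, that is, $\Gamma(Z,\mathcal B|_Z)$. The finite-dimensional comodules over the limit are thus the modules over these algebras, for varying $Z$. This gives the equivalence.

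Twisting by $a\in\widehat X(k)$ multiplies matrix coefficients by the corresponding element of $\mathcal O(\Pi)$. This multiplication is dual to translation by $a$. ∎

**Theorem 2.5.** *Let $\theta\in\Theta$, and let $D$ be a central division algebra over $k$.*

(i) *The homogeneous projective bundles $P$ with $\theta(P)=\theta$ and $\beta(P)=[D]$ are classified by the non-zero $\mathcal B\otimes D^{\mathrm{op}}$-modules $\mathcal M$ of finite length on $Y$, up to isomorphism and translation by $\widehat X(k)$.*

(ii) *The Azumaya algebra attached to $\mathcal M$ is $\mathcal A=\Phi(\mathrm{End}_D\,H^0(\mathcal M))$. Its degree is $h^0(\mathcal M)/\deg D$, and $H^0(X,\mathcal A)=\mathrm{End}(\mathcal M)$.*

(iii) *The bundle $P$ is indecomposable (resp. irreducible) if and only if $\mathcal M$ is indecomposable (resp. simple). The irreducible bundles with the given invariants correspond to the orbits of $\widehat X(k)$ on the closed points of $Y$.*

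*Proof.* By Proposition 2.4, a module $\mathcal M$ amounts to a right $D$-vector space $V=H^0(\mathcal M)$ with a $D$-linear action of $\widetilde\Pi$ of weight $1$. Then $\Pi$ acts on $B=\mathrm{End}_D(V)$, and the resulting bundle has invariants $(\theta,[D])$. By the definition of the invariants, every bundle with these invariants arises in this way.

By the Skolem–Noether theorem, an equivariant isomorphism $\mathrm{End}_D(V)\cong\mathrm{End}_D(V')$ comes from a $D$-linear isomorphism $V\cong V'$. The two actions of $\widetilde\Pi$ then have weight $1$ and induce the same projective action. So they differ by a character of $\Pi$. Conversely, twisting by a character does not change the action on $B$. This proves (i), and (ii) follows from Proposition 2.1.

The assertion on indecomposability follows from (ii). The $\Pi$-stable right ideals of $B$ correspond to the stable $D$-subspaces of $V$, hence to the submodules of $\mathcal M$. Finally, an Azumaya algebra on $Y$ has exactly one simple module supported at each closed point. ∎

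The group $\Theta\times\mathrm{Br}(k)$ of invariants is computed in Theorem 3.2.

### 2.4. Commutator pairings

In this subsection, $k$ is algebraically closed. An alternating pairing $e$ on a finite commutative group scheme $K$ is *strict* if $e=c/c^t$ for some invertible function $c$ on $K\times K$. No cocycle condition is imposed on $c$. The strict pairings form a group $\mathrm{Alt}^s(K)$, and strictness is preserved by pull-back.

If $p=2$ and $\lambda\in\mathrm{Hom}(K,\alpha_2)$, then
$$u_\lambda(x,y)=1+\lambda(x)\lambda(y)$$
is an alternating pairing, since $\lambda^2=0$. The exceptional role of $\alpha_2$ is known from Breen's work on higher extensions [Bre69] and from symmetric tensor categories [EG21]. See also [PR11] for the related question of quadratic refinements.

**Theorem 2.6.** (i) *The commutator pairing gives a bijection from the classes of theta groups over $K$ onto $\mathrm{Alt}^s(K)$.*

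(ii) *If $p\ne2$, every alternating pairing is strict. If $p=2$, the map $\lambda\mapsto u_\lambda$ is an isomorphism from $\mathrm{Hom}(K,\alpha_2)$ onto the group of alternating pairings modulo $\mathrm{Alt}^s(K)$.*

For $p>0$, we use the following facts on finite Witt groups ([De72, Ch. III], [Pi05, §§22–25]). Let $W$ be the Witt ring of $k$, with Frobenius $\sigma$. Let $\mathbb D$ be the Dieudonné ring, generated over $W$ by $\mathsf F$ and $\mathsf V$. Let $G$ be the kernel of $\mathsf F^m$ on the Witt vectors of length $m$.

- Every finite commutative group scheme of local-local type is a quotient of $G^r$, for some $m$ and $r$.
- We have $\mathrm{End}(G)=\mathbb D/(\mathsf F^m,\mathsf V^m)$.
- The Artin–Hasse exponential defines a non-degenerate symmetric pairing $\langle\ ,\ \rangle$ on $G$. For this pairing, $\mathsf F$ and $\mathsf V$ are adjoint, and the elements of $W$ are self-adjoint.

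*Proof.* *Step 1.* A theta group has a scheme-theoretic section, since $K$ is finite. If $c$ is the resulting cocycle, the commutator pairing is $c/c^t$, hence strict. Two theta groups with the same pairing differ by a commutative one, so they are isomorphic.

Every pairing $b$ is a cocycle, so $b/b^t$ is a commutator pairing. Also, being a commutator pairing descends along quotients $K'\to K$. Indeed, suppose that a theta group over $K'$ has its pairing pulled back from $K$. The preimage of $\ker(K'\to K)$ is then central and split, and we may divide by a lift of this kernel.

*Step 2.* Let $p=2$. By bilinearity, $u_{\lambda+\mu}=u_\lambda u_\mu\, b/b^t$, where $b(x,y)=1+\lambda(x)\mu(y)$.

We claim that $u_\lambda$ is strict only if $\lambda=0$. Since $\lambda$ vanishes on $K_{\mathrm{red}}$, we may assume $K$ connected. Suppose that $\lambda\neq0$ and $u_\lambda=c/c^t$. Then
$$c-c^t=(\lambda\otimes\lambda)\,c^t.$$
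The annihilator of $\lambda$ lies in the maximal ideal of the local ring $\mathcal O(K)$. So there is a linear form $\ell$ on $\mathcal O(K)$ with $\ell(\lambda f)=f(0)$ for all $f$. Applying $\ell\otimes\ell$ to the displayed equation gives $0=c(0,0)$, a contradiction.

*Step 3.* We show that every alternating pairing $e$ is a commutator pairing, up to a factor $u_\lambda$ when $p=2$.

Decompose $K$ into its prime-to-$p$ part, its étale $p$-part, its multiplicative $p$-part and its local-local part. The last is orthogonal to the others. The product of the first three is a product of subgroups on each of which $e$ is trivial: cyclic groups, the étale $p$-part and the multiplicative $p$-part. There $e=b/b^t$, with $b(x,y)=\prod_{i<j}e(x_i,y_j)$. So we may assume that $K$ is local-local.

Choose a quotient map $G^r\to K$. The pull-back of $e$ has the form $\prod_{i,j}\langle x_i,a_{ij}y_j\rangle$ for a matrix $a$ over $\mathrm{End}(G)$. Since $e^t=e^{-1}$, the adjoint matrix satisfies $a^\dagger=-a$. Grade $\mathrm{End}(G)$ by $\deg\mathsf F=1$ and $\deg\mathsf V=-1$. Adjunction reverses degrees, and is the identity on the degree $0$ part $W/p^m$.

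Let $a'$ be the matrix formed by the entries of $a$ above the diagonal and the positive-degree parts of its diagonal entries. Then
$$a=a'-a'^\dagger+\mathrm{diag}(t_1,\dots,t_r),\qquad t_i\in W/p^m,\quad 2t_i=0.$$
The term $a'-a'^\dagger$ gives a pairing $b/b^t$. If $p\neq2$, the $t_i$ vanish and we conclude by Step 1.

Let $p=2$. Then $t_i$ is divisible by $2^{m-1}$, so it is killed on both sides by $\mathsf F$ and $\mathsf V$. Hence $\langle x,t_iy\rangle$ factors through $G/(\mathsf FG+\mathsf VG)\cong\alpha_2$ in both variables. Every pairing on $\alpha_2$ is $1+txy$ for some $t\in k$, and $t$ is a square. By Step 2, the pull-back of $e$ is thus a commutator pairing times $u_\lambda$, for some $\lambda:G^r\to\alpha_2$.

This pull-back is trivial on the kernel of $G^r\to K$. So $u_\lambda$ is strict on that kernel, and $\lambda$ vanishes there. Therefore $\lambda$ descends to $K$, and $e/u_\lambda$ is a commutator pairing by Step 1.

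Steps 2 and 3 give (ii). They also show that $\lambda=0$ when $e$ is strict, which completes (i). ∎

It follows that an element of $\Theta$ is determined by its commutator pairing on $\Pi$. This pairing comes from a non-degenerate one on a unique finite quotient $K=H^\vee$, and the latter is strict by Step 1. We transport it to $H$ by the isomorphism $K\cong H$ that it defines. Thus $\Theta$ is in bijection with the pairs $(H,e)$, where $H\subset\widehat X$ is finite and $e\in\mathrm{Alt}^s(H)$ is non-degenerate.

**Theorem 2.7.** *Over an algebraically closed field, the homogeneous $\mathbb P^{n-1}$-bundles over $X$ are classified by the triples $(H,e,\mathcal F)$, where:*

- *$H\subset\widehat X$ is a subgroup of order $d^2$, with $d\mid n$;*
- *$e$ is a non-degenerate strict pairing on $H$;*
- *$\mathcal F$ is a sheaf of length $n/d$ on $\widehat X/H$, up to isomorphism and translation.*

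*Moreover, $H^0(X,\mathcal A)\cong\mathrm{End}(\mathcal F)$. The bundle is indecomposable if and only if $\mathcal F$ is, and irreducible if and only if $\mathcal F$ has length $1$.*

*Proof.* Apply Theorem 2.5 with $D=k$ and $J=H$, so that $Y=\widehat X/H$. On each finite subscheme $Z\subset Y$ we have $\mathcal B|_Z\cong\mathrm M_d(\mathcal O_Z)$. By Morita equivalence, $\mathcal B$-modules $\mathcal M$ of finite length correspond to sheaves $\mathcal F$ of finite length, with the same endomorphisms and subobjects. We have $\mathcal M\cong\mathcal F^{\oplus d}$ as $\mathcal O_Y$-modules, which characterizes $\mathcal F$ by the Krull–Schmidt theorem. So the bijection on isomorphism classes is independent of the trivializations and commutes with translations. ∎

## 3. Irreducible bundles

### 3.1. Structure and characterizations

Let $k$ be algebraically closed. By Theorem 2.7, the irreducible homogeneous $\mathbb P^{n-1}$-bundles correspond to the pairs $(H,e)$ with $|H|=n^2$.

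**Proposition 3.1.** *For a homogeneous $\mathbb P^{n-1}$-bundle $P$ with triple $(H,e,\mathcal F)$, the following are equivalent:*

(i) *$P$ is irreducible.*

(ii) *$H^0(X,\mathcal A)=k$.*

(iii) *$\mathrm{Aut}_X(P)$ is finite.*

*In that case $\mathrm{Aut}_X(P)\cong H$, and $\mathcal A\cong\Phi(\mathcal O_H)$ as vector bundles.*

*Proof.* Suppose that $\mathcal F$ has length at least $2$. It then has a non-zero endomorphism factoring through the residue field of a point, so $\dim\mathrm{End}(\mathcal F)\ge2$. The units of $H^0(X,\mathcal A)$ modulo scalars form a subgroup of positive dimension in $\mathrm{Aut}_X(P)$. So all three conditions fail.

If $\mathcal F$ has length $1$, then (i) and (ii) hold, and $B$ is the algebra $\Lambda$ of the non-degenerate theta group over $K=H^\vee$. Let $\gamma$ be a point of $\mathrm{Aut}(B)$ centralizing $K$. Then $\gamma(\tilde x)=\chi(x)\tilde x$ for a point $\chi$ of $K^\vee$, and $\chi=e(y,\cdot)$ for a unique point $y$ of $K$. So $\gamma$ is conjugation by $y$, and $\mathrm{Aut}_X(P)=K\cong H$.

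Finally, $C$ is free of rank one over $\mathcal O(K)$. So $\Lambda$ is the regular representation of $K^\vee$, and hence of $K$ acting by conjugation. This representation corresponds to $\mathcal O_H$. ∎

For irreducible $P$, we obtain $H^0(X,\mathrm{ad}(P))=\mathrm{Lie}\,\mathrm{Aut}_X(P)\cong\mathrm{Lie}\,H$. Since $H\cong H^\vee$, this space is non-zero exactly when $p\mid n$. So the vanishing in [Br13, Prop. 3.7] fails for every irreducible bundle of such a rank.

### 3.2. Projectivizations of vector bundles

Here $k$ is arbitrary again. The group $\mathrm{NS}(X)=\mathrm{Pic}(X)/\widehat X(k)$ is torsion-free. Put
$$H^2(X,\mu_\infty)=\varinjlim H^2(X,\mu_m),\qquad \Sigma(X)=H^2(X,\mu_\infty)\big/\big(\widehat X(k)\otimes\mathbb Q/\mathbb Z\big).$$
The Kummer sequences give an exact sequence
$$0\to\mathrm{NS}(X)\otimes\mathbb Q/\mathbb Z\to\Sigma(X)\to\mathrm{Br}(X)\to0.\tag{1}$$

The extension $\mathrm{SL}_n\to\mathrm{PGL}_n$ assigns to a $\mathbb P^{n-1}$-bundle $P$ a class in $H^2(X,\mu_n)$. Let $\delta(P)$ be its image in $\Sigma(X)$, with the sign chosen so that $\delta(\mathbb P(E))=[\det E]\otimes\frac1n$. The class $\delta$ is additive for products and changes sign under duality.

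**Theorem 3.2.** *There is an isomorphism $\Theta\times\mathrm{Br}(k)\cong\Sigma(X)$ which sends $(\theta(P),\beta(P))$ to $\delta(P)$ for every homogeneous $P$.*

The last step below represents a Brauer class by a direct image under an isogeny. This is a well-known device; compare [Be72], [Li26] and [GHM26].

*Proof.* Every pair $(\theta,\beta)$ occurs, by Theorem 2.5. In view of products and duals, it suffices to prove two things about homogeneous bundles: $\delta(P)$ vanishes exactly when $(\theta(P),\beta(P))$ does, and $\delta$ takes all values.

*Step 1.* By (1), we have $\delta(P)=0$ if and only if $P=\mathbb P(E)$ for some $E$ with $\det E\in\widehat X(k)$. A homogeneous $E$ has such a determinant. Conversely, let $\det E\in\widehat X(k)$ and let $\mathbb P(E)$ be homogeneous. Over $\bar k$, write $T_x^*E\cong E\otimes L_x$. Taking determinants shows that $L_x^n$ is trivial. So $L_x$ is translation-invariant, and $T_{nx}^*E\cong E\otimes L_x^n\cong E$. Since $X(\bar k)$ is divisible, $E$ is homogeneous. This proves the first assertion.

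*Step 2.* Let $L\in\mathrm{Pic}(X)$ and $m\geq1$. Restrict Mumford's theta group of $L^m$ to $X_m$ [Mum70, §23]; its pairing is $e^{L^m}|_{X_m}$. Let $V$ be a representation of this group, of weight $1$ and dimension $n>0$. Then $L^m\otimes V^*$ is $X_m$-linearized, so it equals $m_X^*E$ for a vector bundle $E$.

We have $\mathcal End(E)=\Phi(\mathrm{End}\,V^*)$ and $m^2[\det E]=mn[L]$. Thus $\mathbb P(E)$ is homogeneous, its pairing is $(e^{L^m}|_{X_m})^{-1}$, and $\delta(\mathbb P(E))=[L]\otimes\frac1m$.

*Step 3.* It remains to represent each $\alpha\in\mathrm{Br}(X)$ by a homogeneous bundle. Over $\bar k$, the class $\alpha$ is killed by pull-back under some $r_X$. For its prime-to-$p$ part, this holds because $H^2=\bigwedge^2H^1$ in étale cohomology. For its $p$-part, it holds because the absolute Frobenius acts on $\mathrm{Br}$ by $p$, and Frobenius isogenies divide powers of $p_X$. So there is a finite extension $k'/k$ such that $\pi^*\alpha=0$, where $\pi:X_{k'}\to X$ is $r_X$ followed by the projection.

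Choose $m$ with $m\alpha=0$, an invertible $m\alpha$-twisted sheaf $L$ on $X$, and an invertible $\pi^*\alpha$-twisted sheaf $M$. Then $N=M^m\otimes\pi^*L^{-1}$ is an ordinary line bundle. Replacing $r$ by $rm$ and $M$ by $m_X^*M\otimes N^{-m}$, we may assume that $N$ is algebraically trivial.

The sheaf $E=\pi_*M$ is $\alpha$-twisted and locally free. We have $X_{k'}\times_XX_{k'}\cong X_{k'}\times_k Z$ for a finite $k$-scheme $Z$, and
$$\pi^*E\otimes M^{-1}=p_{1*}\mathcal L,\qquad\mathcal L=p_2^*M\otimes p_1^*M^{-1}.$$
As $\mathcal L^m=p_2^*N\otimes p_1^*N^{-1}$, the bundle $\mathcal L$ is algebraically trivial over each geometric point of $Z$. Filtering $\mathcal O_Z$ over $\bar k$ shows that $p_{1*}\mathcal L$ is homogeneous.

Next, $\pi_*$ preserves homogeneous vector bundles. This is clear for $r_X$. For $X_{k'}\to X$, the direct image becomes over $\bar k$ an iterated extension of conjugates of the given bundle. Hence $\mathcal End(E)=\pi_*(M\otimes\pi^*E^*)$ is homogeneous. It represents $\alpha$, and we conclude by Proposition 2.1. ∎

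**Corollary 3.3.** *Let $k$ be algebraically closed, and let $m\geq1$.*

(i) *We have $H^2(X,\mu_m)\cong\mathrm{Alt}^s(X_m)$, and an exact sequence*
$$0\to\mathrm{NS}(X)/m\xrightarrow{\ L\mapsto e^{L^m}|_{X_m}\ }\mathrm{Alt}^s(X_m)\to\mathrm{Br}(X)[m]\to0.$$
*Every Brauer class contains an irreducible homogeneous bundle.*

(ii) *Let $P$ be homogeneous with triple $(H,e,\mathcal F)$, where $|H|=d^2$. Its pairing on $\Pi$ factors through a pairing $e_P$ on $X_d$. The bundle $P$ is the projectivization of a vector bundle if and only if $e_P=e^{L^d}|_{X_d}$ for some line bundle $L$.*

*Proof.* The group $\widehat X(k)$ and its torsion subgroup $H^1(X,\mu_\infty)$ are divisible. So $\Sigma(X)=H^2(X,\mu_\infty)$, and its $m$-torsion is $H^2(X,\mu_m)$. A pairing on $\Pi$ is killed by $m$ exactly when it factors through $X_m$. Hence $\Theta[m]=\mathrm{Alt}^s(X_m)$. Now (i) follows from Theorem 3.2, Step 2 of its proof, and Theorem 2.7.

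The theta group of $P$ has a representation of weight $1$ and dimension $d$. Taking determinants shows that its pairing is killed by $d$. So (ii) follows from (i). ∎

For $p\nmid n$, assertion (ii) is [Br13, Thm. 3.11].

### 3.3. Existence and finiteness

Let $k$ be algebraically closed. If $p>0$, let $f$ be the $p$-rank of $X$.

**Theorem 3.4.** *For every $n\ge1$, there exist irreducible homogeneous $\mathbb P^{n-1}$-bundles over $X$. They form finitely many isomorphism classes if and only if $p\nmid n$ or $f\geq g-1$.*

We use covariant Dieudonné theory ([De72, Ch. III–IV], [Pi05]). The finite $p$-primary quotients of $\Pi$ correspond to the quotients of finite length of the Dieudonné module of $X$. A module of length $l$ gives a group of order $p^l$. Pairings correspond to $W$-bilinear forms with values in $W[1/p]/W$ such that
$$\langle\mathsf Fx,y\rangle=\sigma\langle x,\mathsf Vy\rangle,\qquad\langle x,\mathsf Fy\rangle=\sigma\langle\mathsf Vx,y\rangle.\tag{2}$$
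This correspondence respects pull-backs, kernels and transposition.

Let $N$ be a simple isocrystal with slope in $[0,1]$, and let $N^*$ be its Dieudonné dual. For $\varphi\in\mathrm{End}(N)$, define forms on $N\oplus N^*$ by
$$b_\varphi\big((x,\xi),(y,\eta)\big)=\eta(\varphi x),\qquad\psi_\varphi=b_\varphi-b_\varphi^t.$$
They take values in $W[1/p]$ and satisfy (2).

**Lemma 3.5.** *Let $M$ be any $W$-lattice in $N\oplus N^*$, and let $r\ge0$. There exists $\varphi$ such that the kernel of $\psi_\varphi \bmod W$ on $M$ has colength $2r$.*

*Proof.* View an alternating form $\psi$ as an element of the exterior algebra of the dual space $N^*\oplus N$. This algebra contains the lattice $\Omega=\bigwedge M^*$. In a suitable basis of $M^*$, we have $\psi=\sum p^{c_i}x_i\wedge y_i$, so that
$$\exp\psi=\prod_i(1+p^{c_i}x_i\wedge y_i).$$
The colength of the kernel is $2r(\psi)$, where $r(\psi)=\sum\max(0,-c_i)$. Thus $r(\psi)$ is the least integer $r$ with $p^r\exp\psi\in\Omega$.

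By the Dieudonné–Manin classification, $N$ has a basis $v_0,\dots,v_{h-1}$ with the following property. Extend it to all integer indices by $v_{i+h}=pv_i$; then $\mathsf Fv_i=v_{i+m}$, with $m$ prime to $h$. Let $W_0=W(\mathbb F_{p^h})$, and let $\tau$ be the generator of its Galois group such that $\tau^m=\sigma$. For $a\in W_0$ and $t\in\mathbb Z$, the linear map $v_i\mapsto\tau^i(a)v_{i+t}$ is an endomorphism of $N$.

Fix $s\in\mathbb Z$. Consider the sums $\varphi$ of such maps over $-s\le t<h-s$, with arbitrary coefficients $a_t\in W_0$. Put $z_{i,t}=\tau^i(a_t)$ for $0\le i<h$. Then
$$\exp\psi_\varphi=\prod_{i,t}(1+z_{i,t}\,v_i^*\wedge v_{i+t})=\sum_{I,w}\Big(\prod_{i\in I}z_{i,w(i)-i}\Big)\,\omega_{I,w},$$
where
$$\omega_{I,w}=\prod_{i\in I}v_i^*\wedge v_{w(i)}.$$
Here $I\subset\{0,\dots,h-1\}$, and $w:I\to\mathbb Z$ satisfies $-s\le w(i)-i<h-s$.

For fixed $t$, the $z_{i,t}$ reduce modulo $p$ to the powers $a_t^{p^j}$, $0\le j<h$, in some order. So distinct square-free monomials in the $z_{i,t}$ reduce to distinct monomials in the $a_t$, of degree less than $p^h$ in each variable. These are linearly independent as functions on $(\mathbb F_{p^h})^h$. The matrix of values of the square-free monomials therefore has an invertible maximal minor.

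It follows that the $W$-span $\Omega_s$ of these $\exp\psi_\varphi$ is the span of the $\omega_{I,w}$ with $w(i)\geq i-s$. We may drop the upper bound on $w$ because $v_{i+h}=pv_i$. Let $\rho(s)$ be the least integer with $p^{\rho(s)}\Omega_s\subset\Omega$. It is the largest of the $r(\psi_\varphi)$, so it is attained by some $\varphi$. Clearly $\rho(s)=0$ for $s\ll0$, and $\rho(s)\to\infty$ as $s\to\infty$. It remains to show that $\rho(s+1)\le\rho(s)+1$, which follows from the inclusion
$$p\,\Omega_{s+1}\subset\Omega_s.$$

To prove it, take $\omega_{I,w}\neq0$ with $I\ne\emptyset$ and $w(i)\geq i-s-1$. The $w(i)$ are distinct modulo $h$. Let $w'(i)$ be the successor of $w(i)$ in the ordered set $w(I)+h\mathbb Z$. Then $w'(i)\ge i-s$, the sets $w'(I)$ and $w(I)$ agree modulo $h$, and $\sum_i(w'(i)-w(i))=h$. Hence $p\,\omega_{I,w}=\pm\omega_{I,w'}\in\Omega_s$. ∎

*Proof of Theorem 3.4.* A pair $(H,e)$ is the orthogonal product of its primary parts. For $p\nmid n$, the result is [Br13, Prop. 3.1]. So we may assume $n=p^r$ with $r\geq1$.

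*The case $f\geq g-1$.* If $f\ge1$, take $H=\mathbb Z/n\times\mu_n$ with its standard pairing. Otherwise $g=1$, and we take the theta group of a line bundle of degree $n$, which is non-degenerate [Mum70, §23]. This proves existence.

Distinct irreducible $\mathbb P^{n-1}$-bundles give distinct elements of $\mathrm{Alt}^s(X_n)$. We have
$$X_n\cong(\mathbb Z/n\times\mu_n)^f\times A_n^{\,g-f},$$
where $A$ is a supersingular elliptic curve and $g-f\le1$. The two factors are orthogonal for every pairing. The first carries finitely many pairings. By Corollary 3.3, $\mathrm{Alt}^s(A_n)\cong H^2(A,\mu_n)\cong\mathbb Z/n$. This proves finiteness.

*The case $f\le g-2$.* Let $M$ be the local-local part of the Dieudonné module of $X$. Its isocrystal is semisimple and self-dual, of rank $2(g-f)\geq4$. So it has a quotient $N\oplus N^*$ with $N$ simple. Indeed, this is clear if some slope differs from $1/2$, and otherwise the isocrystal is a sum of $g-f$ copies of the simple one of slope $1/2$.

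Apply Lemma 3.5 to the image of $M$. The forms $b_\varphi$ and $\psi_\varphi$ modulo $W$ give pairings $b$ and $b/b^t$ on some $X_{p^a}$. The second is strict, and its non-degenerate quotient has order $p^{2r}$. This proves existence.

Let $M'$ be the Dieudonné module of that quotient, with its form $\langle\ ,\ \rangle$ and the surjection $\pi:M\to M'$. Any surjection $M\to M'$ yields an irreducible $\mathbb P^{n-1}$-bundle, and the bundle determines the pulled-back form on $M$. Put $\mathfrak m=(\mathsf F,\mathsf V)\subset\mathbb D$. We construct homomorphisms $\pi_t:M\to M'$ for $t\in k$, with $\pi_0=\pi$, whose reductions modulo $\mathfrak m$ depend affinely on $t$. All but finitely many of them are then surjective. It suffices that they give infinitely many forms.

Suppose first that $\dim M/\mathfrak mM\geq2$. Choose $v\neq0$ in $M'$ with $\mathfrak mv=0$. Then $\chi=\langle\pi(\cdot),v\rangle$ is a non-zero linear form on $M/\mathfrak mM$, with values in $p^{-1}W/W\cong k$. Choose a linear form $\ell$ on that space not proportional to $\chi$, and put $\pi_t(x)=\pi(x)+t\ell(x)v$. Then
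$$\langle\pi_tx,\pi_ty\rangle-\langle\pi x,\pi y\rangle=t\big(\chi(x)\ell(y)-\ell(x)\chi(y)\big)+t^2\ell(x)\ell(y)\langle v,v\rangle.$$
For suitable $x$ and $y$, this polynomial in $t$ is not constant.

Suppose now that $M/\mathfrak mM$ is spanned by the image of one element $x$. The modules $M/\mathsf VM$ and $M/\mathsf FM$ have length $g-f\geq2$. So $\mathsf Fx\notin\mathsf VM+\mathfrak m^2M$ and $\mathsf Vx\notin\mathsf FM+\mathfrak m^2M$. Therefore $M/\mathfrak m^2M$ is free over $\mathbb D/\mathfrak m^2$, with basis $x$.

The module $M'$ is generated by $y=\pi(x)$. Its socle is the orthogonal of $\mathfrak mM'$, so it has length $1$ and is not orthogonal to $y$. As $M'$ has length at least $2$, it contains an element $v$ killed by $\mathfrak m^2$ but not by $\mathfrak m$. There is then a homomorphism $\pi_t$ with $\pi_t(x)=y+tv$. It satisfies
$$\langle\pi_tx,\pi_t\mathsf Fx\rangle-\langle y,\mathsf Fy\rangle=t\,\sigma\langle\mathsf Vv,y\rangle+t^p\langle y,\mathsf Fv\rangle+t^{p+1}\langle v,\mathsf Fv\rangle.$$
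The elements $\mathsf Fv$ and $\mathsf Vv$ lie in the socle and are not both zero. So this polynomial is not constant either. ∎

## 4. Examples

The field $k$ is algebraically closed, except in Example 4.4. We first determine when the product decomposition of [Br13, Rem. 3.6] holds.

**Proposition 4.1.** *Let $I$ be the irreducible bundle attached to $(H,e)$, with $|H|=d^2$. Let $q:\widehat X\to\widehat X/H$ be the quotient map.*

(i) *If $\mathcal G\neq0$ has finite length on $\widehat X$, the bundle $\mathbb P(\Phi(\mathcal G))\,I$ has triple $(H,e,q_*\mathcal G)$.*

(ii) *If $p\nmid d$, every indecomposable bundle with pair $(H,e)$ is $\mathbb P(U)\,I$ for a unipotent vector bundle $U$.*

(iii) *If $p\mid d$, some indecomposable $\mathbb P^{2d-1}$-bundle with pair $(H,e)$ is not the product of an irreducible bundle and the projectivization of a homogeneous vector bundle.*

*Proof.* (i) Write $\Lambda=\mathrm{End}(V_0)$. The product corresponds to $q_*\mathcal G\otimes V_0$, with the natural action of $\mathcal B\subset q_*\mathcal O_{\widehat X}\otimes\Lambda$. The underlying sheaf is $(q_*\mathcal G)^{\oplus d}$.

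(ii) After translation, $\mathcal F$ is supported at $0$. Since $q$ is étale, $\mathcal F=q_*\mathcal G$ with $\mathcal G$ supported at $0$. Then $\Phi(\mathcal G)$ is unipotent.

(iii) Here $H$ is not reduced, so the differential of $q$ is not surjective. Let $Z\subset\widehat X/H$ be a double point whose tangent direction is outside its image, and take $\mathcal F=\mathcal O_Z$. In a product decomposition, the irreducible factor would have pair $(H,e)$. So we would have $\mathcal O_Z\cong q_*\mathcal G$ for some $\mathcal G$. Then $\mathcal G=\mathcal O_{Z'}$ for a double point $Z'$ mapping isomorphically to $Z$, which is impossible. ∎

**Example 4.2.** Let $X$ be a supersingular elliptic curve with $p=2$. Then $\mathrm{Alt}^s(X_2)=\{1,w\}$, where $w$ is the Weil pairing, whereas $\mathrm{Hom}(X_2,\alpha_2)\cong k$. Each alternating pairing $wu_\lambda$ has the form $w(x,y+\nu y)$, where $\nu$ factors through $\alpha_2$ and $\nu^2=0$. So all these pairings are non-degenerate, but only $w$ comes from a projective bundle. Thus Theorem 2.7 and Corollary 3.3 are false without strictness.

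**Example 4.3.** Let $X$ be a product of two supersingular elliptic curves, and let $H=\alpha_p\times\alpha_p\subset\widehat X$. Put $u(x,y)=\sum_{i<p}(xy)^i/i!$. For $t\in k^*$, the pairing
$$e_t\big((x,y),(x',y')\big)=u(tx,y')\,u(tx',y)^{-1}$$
is strict and non-degenerate; the theta group for $t=1$ appears in [Br13, Rem. 2.10]. We obtain a one-parameter family of pairwise non-isomorphic irreducible $\mathbb P^{p-1}$-bundles with the same subgroup $H$. By Corollary 3.3, only finitely many of them come from vector bundles.

**Example 4.4.** Let $k$ be arbitrary. Every torsor $Y$ under $\widehat X$ is induced from a torsor under some $\widehat X_m$. The latter is the torsor of splittings of a commutative theta group over $X_m$ [Wa71]. So $Y$ occurs in Theorem 2.5, with $H=0$ and $\mathcal B=\mathcal O_Y$. For the resulting class $\theta$, a homogeneous $\mathbb P^{n-1}$-bundle with invariants $(\theta,0)$ exists if and only if $Y$ has an effective zero-cycle of degree $n$.

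## 5. Irreducible self-dual bundles

Let $k$ be algebraically closed. A self-duality of $P$ is an $\mathcal O_X$-linear involution of $\mathcal A$ [Br13, Sec. 5.1]. If $P$ is homogeneous, such an involution comes from an equivariant involution of $B$. By the proof of Proposition 2.1, its fibers are all isomorphic. We call it *symplectic* if they are adjoint to alternating forms, and *orthogonal* otherwise.

**Proposition 5.1.** *The irreducible bundle attached to $(H,e)$ has a self-duality if and only if $2H=0$. The number of self-dualities is then $\#H(k)$. If $p=2$, they are all symplectic, unless $H\cong(\mathbb Z/2\times\mu_2)^r$ for some $r\geq0$. In that case exactly one is orthogonal.*

*Proof.* We have $B=\Lambda=C^*$, with $K=H^\vee\cong H$. The equivariant linear endomorphisms of $\Lambda$ are the transposes of the $\mathcal O(K)$-linear endomorphisms of $C$. So they have the form $\iota(\tilde x)=Q(x)\tilde x$, with $Q\in\mathcal O(K)$. Such a map is an anti-automorphism exactly when $Q$ is invertible and
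$$Q(x+y)=Q(x)Q(y)\,e(y,x).$$
This forces $e$ to be symmetric, so $2K=0$. Then $Q(x)^2=Q(2x)=1$, so $\iota$ is an involution. Conversely, if $2H=0$, then $e=e^{-1}$, and $\mathcal A\cong\mathcal A^{\mathrm{op}}$ by Theorem 2.7. The solutions $Q$ then form a torsor under $\mathrm{Hom}(K,\mathbb G_m)=H(k)$.

Let $p=2$. An involution $\iota$ is symplectic if and only if $1$ lies in the image of $\mathrm{id}+\iota$ [KMRT98, Prop. 2.6]. The element $1\in C^*$ is evaluation at the identity. So the condition says that the annihilator of $1+Q$ lies in the maximal ideal of $0\in K$. Equivalently, $Q\neq1$ on the neutral component $K^0$.

If $Q=1$ on $K^0$, then $e$ is trivial on $K^0$. So $K$ has no local-local part, and $K\cong(\mathbb Z/2\times\mu_2)^r$. For such a group, each $Q$ restricts to a character of $K^0$, and this character extends uniquely to $K$. Hence exactly one $Q$ is trivial on $K^0$. ∎
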